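\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\nn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\wick}[1]{{:}#1{:}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\EE}{\mathbb E}
\newcommand{\FF}{\mathbb F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cX}{\mathcal X}
\newcommand{\cE}{\mathcal E}
\newcommand{\cU}{\mathcal U}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[1]{\par\medskip\noindent\textsc{#1}}
\DeclareMathOperator{\Lim}{Lim}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\Tr}{Tr}

\title{Effective Dynamics of the $O(N)$ Quantum Field Theory\\ in $2+1$ Dimensions at Large $N$}
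\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the real-time evolution of an $N$-component scalar quantum field with quartic, $O(N)$-invariant self-interaction on a two-dimensional torus. The model requires an infinite mass renormalization beyond Wick ordering. We prove that, as $N\to\infty$, its Schr\"odinger dynamics is described by the self-consistent Hartree equation of the large-$N$ approximation. This holds for every coupling, for all times, and for all initial states of energy $O(N)$ in which the bilinear observables have sharp values. A mass quench from the exact ground state is included. No upper bound on the ultraviolet cutoff in terms of $N$ is imposed, so that the cutoff may be sent to infinity before $N$.
\end{abstract}

\section{Introduction}

An $N$-component scalar quantum field on the torus $\mathbb T^2=\mathbb R^2/\mathbb Z^2$ evolves according to
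\begin{equation}\label{micro}
i\partial_t\Psi_t=H\Psi_t,
\end{equation}
with
\begin{equation}\label{ham}
H:=\int_{\mathbb T^2}\wick{\Big[\frac12\sum_{j=1}^N\big(\pi_j^2+|\nabla\phi_j|^2+(m^2+\gamma+\delta)\phi_j^2\big)+\frac{\lambda}{4N}\Big(\sum_{j=1}^N\phi_j^2\Big)^2\Big]}\,dx-\cE_\gamma .
\end{equation}
The fields $\phi_j$ and their conjugate momenta $\pi_j$ contain the Fourier modes with $|k|\le\Lambda$. The colons denote Wick ordering with respect to the free vacuum of mass $m>0$. The coupling $\lambda>0$ and the mass shift $\gamma\in\mathbb R$ are arbitrary and fixed, and $\cE_\gamma$ is chosen such that the lowest eigenvalue of $H$ is zero. Finally, $\delta:=\delta(0)$ is the second-order mass counterterm, where, with $\om_k:=(|k|^2+m^2)^{1/2}$,
\begin{equation}\label{delta}
\delta(k):=\frac{3\lambda^2(N+2)}{2N^2}\sum_{\substack{k_1+k_2+k_3=k\\ |k_1|,|k_2|,|k_3|\le\Lambda}}\frac{1}{\om_{k_1}\om_{k_2}(\om_k+\om_{k_1}+\om_{k_2}+\om_{k_3})^2}.
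\end{equation}

Each component feels the others through the average $N^{-1}\sum_j\wick{\phi_j^2}$. If the variance of this average stays small, each component should behave like a free quantum field $\Phi$ whose mass is determined self-consistently:
\begin{equation}\label{macro}
(\partial_t^2-\Delta+m^2+\sigma_t(x))\Phi(t,x)=0,\qquad \sigma_t(x)=\gamma+\lambda\av{\wick{\Phi(t,x)^2}} .
\end{equation}
We call \eqref{micro} the \emph{microscopic} and \eqref{macro} the \emph{macroscopic} equation. Our aim is to derive the second from the first as $N\to\infty$, uniformly in $\Lambda$.

\begin{rem}
The counterterm $\delta$ is of order $N^{-1}\log\Lambda$. It does not appear in \eqref{macro}, although it diverges if the cutoff is removed first. It must therefore be cancelled by correlations between the components, and a product ansatz for $\Psi_t$ does not contain these.
\end{rem}

Equation \eqref{macro} is a standard non-perturbative tool for quantum fields out of equilibrium. It is used for particle production and symmetry breaking \cite{CHK1,CHK2} and for quantum quenches \cite{SC}. The view of large $N$ as a classical limit for bilinear observables is developed in \cite{Y}. The rigorous results on the continuum model that we know concern Euclidean or classical fields. For the Euclidean theory in two dimensions see \cite{K,SSZZ,DS}, and for classical stochastic wave equations see \cite{LLO}. Closest to our setting, Shen, Zhu and Zhu \cite{SZZ} proved that the Euclidean measure on the three-dimensional torus converges to the free field if the mass is large or the coupling is small.

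Classical limits of real-time quantum dynamics go back to Hepp \cite{H}. They are known for Wick-ordered scalar fields in $1+1$ dimensions \cite{H,AZ} and for the renormalized Nelson model \cite{AF,FLLM}. Those Hamiltonians act in Fock space. The limit $\Lambda\to\infty$ of \eqref{ham} does not: see Glimm \cite{G}, Glimm and Jaffe \cite{GJ}, and Barashkov and Gunaratnam \cite{BGu} for $N=1$. We know of no earlier derivation of \eqref{macro} from the quantum dynamics in $2+1$ dimensions.

Our proof uses several existing techniques. The energy bounds rest on the variational method of Barashkov and Gubinelli \cite{BG}, which we run in Euclidean time rather than in the scale parameter. The high modes are treated by a first-order dressing in the spirit of \cite{G}, combined with a pull-through formula. As in the Wigner measure method of Ammari and Nier \cite{AN}, we pass to the limit before identifying it. The identification uses a Gr\"onwall estimate for variances about the exact expectation values, a device employed for a tracer particle by Deckert, Fr\"ohlich, Pickl and Pizzo \cite{DFPP}. The main new estimate is Lemma~\ref{L:field}, a field equation that holds in norm on all states of energy $O(N)$, uniformly in $\Lambda$.

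\section{Notation}

\begin{enumerate}
\item For vectors with $N\ge2$ components we always use the \emph{normalized} product $a\cdot b:=N^{-1}\sum_ja_jb_j$ and the norm $|a|^2:=\bar a\cdot a$. All norms of fields are built from it.

\item Momenta lie in $2\pi\mathbb Z^2$, $\hat f(k)$ is a Fourier coefficient, and $\om:=(m^2-\Delta)^{1/2}$. The projection onto $|k|\le K$ is $\Pi_K$, and the one onto the modes $\pm k$ is $\Pi^k$. The letter $M$ runs over $1,2,4,\dots$, and $\Delta_M$ is a smooth Littlewood--Paley block. We put
\[
(f,f'):=\int f\cdot f'\,dx,\qquad \|f\|_s:=\|\om^sf\|_{L^2},\qquad \|f\|_{\mathcal C}:=\sup_MM^{-5/8}\|\Delta_Mf\|_{L^\infty}.
\]

\item $\FF$ is the space of $\mathbb R^N$-valued trigonometric polynomials with $|k|\le\Lambda$. Under the Gaussian measure $\mu$ on $\FF$ the components are independent with covariance $(2\om)^{-1}$. The Hilbert space is $L^2(\mu)$, and $\av A_\chi:=\av{\chi,A\chi}$. Triple bars denote $L^2(\mu)$-norms. For a function $\xi$ with values in the complexification of $\FF$ we write $\nn\xi_s^2:=\int\|\xi\|_s^2\,d\mu$.

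\item For a function $F$ on $\FF$, $F'$ and $F''$ are the gradient and the Hessian with respect to $(\cdot,\cdot)$, and $F^{(n)}[\dots]$ is the $n$-th derivative as a multilinear form. The usual gradient $(\delta/\delta\phi_j(x))$ is $\partial F=F'/N$.

\item The free Hamiltonian is the Ornstein--Uhlenbeck operator $L$. It satisfies
\begin{equation}\label{calc}
\av{L}_\chi=\tfrac N2\nn{\partial\chi}_0^2,\qquad \partial L=(L+\om)\partial,\qquad L(F\chi)=(LF)\chi+FL\chi-(F',\partial\chi).
\end{equation}
Thus $H=L+NU-\cE_\gamma$, where
\[
V:=\frac\lambda4\int\wick{|\phi|^4}\,dx,\qquad U:=V+\frac{\gamma+\delta}2\int\wick{|\phi|^2}\,dx .
\]
$H$ is unitarily equivalent to a Schr\"odinger operator with a confining polynomial potential. Hence $C_c^\infty$ is a core, and the range of $P_E:=1(H\le EN)$ consists of finite sums of eigenfunctions, which are Schwartz functions in that representation.

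\item The annihilation operators $a(k)=(a_j(k))_j$ are the Fourier coefficients of $(2\om)^{-1/2}\partial$. For $\nu=(k,\tau)$ with $\tau=\pm1$ we set $b_{(k,+)}:=a(k)$ and $b_{(k,-)}:=a(-k)^*$, so that $\hat\phi(k)=(2\om_k)^{-1/2}\sum_\tau b_{(k,\tau)}$. Further,
\[
Q_{\nu\nu'}:=\wick{b_\nu\cdot b_{\nu'}},\qquad \cN_K:=\sum_{|k|\le K}a(k)^*\cdot a(k).
\]

\item A \emph{bilinear observable} $O$ is a self-adjoint finite linear combination of the $Q_{\nu\nu'}$, with coefficients independent of $N$ and $\Lambda$. For a symmetric array of numbers $q=(q_{\nu\nu'})$, $O(q)$ is obtained by replacing $Q$ with $q$. For any array,
\[
\|q\|_{(s)}^2:=\sum_{\nu,\nu'}(\om_k+\om_{k'})^{2s}|q_{\nu\nu'}|^2 .
\]

\item Constants $C,c>0$ may depend on $m,\lambda,\gamma$ and on fixed parameters such as $E$, but not on $N,\Lambda,K,M$. Constants $C_K$ may also depend on $K$, and constants $C_*$ on $N$ and $\Lambda$.
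\end{enumerate}

\section{Main Result}

Throughout, $\Lambda=\Lambda_N$ is an \emph{arbitrary} sequence tending to infinity with $N$.

\begin{defn}\label{D:init}
A sequence of unit vectors $\Psi^N\in L^2(\mu)$ is \emph{admissible with datum} $q_0$ if
\begin{equation}\label{adm}
\av H_{\Psi^N}\le CN,\qquad \lim_{N\to\infty}\av{\,|O-O(q_0)|\,}_{\Psi^N}=0\quad\text{for every bilinear observable }O .
\end{equation}
We write $\Psi^N_t:=e^{-itH}\Psi^N$.
\end{defn}

In terms of its two-point function $q_{\nu\nu'}=\av{\wick{b_\nu b_{\nu'}}}$, equation \eqref{macro} reads
\begin{equation}\label{hartree}
i\partial_tq_{\nu\nu'}=(\tau\om_k+\tau'\om_{k'})q_{\nu\nu'}+\frac{(\tau+\tau')\hat\sigma(k+k')}{4\sqrt{\om_k\om_{k'}}}+(B_\sigma q)_{\nu\nu'}+(B_\sigma q)_{\nu'\nu},
\end{equation}
where $\sigma=\gamma+\lambda\rho(q)$ and
\[
\widehat{\rho(q)}(p):=\sum_{\nu,\nu':\,k+k'=p}\frac{q_{\nu\nu'}}{2\sqrt{\om_k\om_{k'}}},\qquad
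(B_\sigma q)_{\nu\nu'}:=\sum_{\nu''}\frac{\tau\,\hat\sigma(k-k'')}{2\sqrt{\om_k\om_{k''}}}\,q_{\nu''\nu'} .
\]

\begin{defn}\label{D:sol}
A \emph{solution} of \eqref{hartree} is a symmetric array $q_t$ with continuous entries, such that $\|q_t\|_{(1/8)}$ is locally bounded in $t$ and \eqref{hartree} holds entry by entry in integrated form. The series converge by Lemma~\ref{L:prop}.
\end{defn}

\begin{thm}\label{T}
Let $m,\lambda>0$ and $\gamma\in\mathbb R$, and let $\Psi^N$ be admissible with datum $q_0$. Then \eqref{hartree} has a unique solution $(q_t)_{t\in\mathbb R}$ with initial value $q_0$, and the following holds for every $t\in\mathbb R$ as $N\to\infty$.
\begin{enumerate}
\item[(i)] The distribution of every bilinear observable $O$ in the state $\Psi_t^N$ converges weakly to the point mass at $O(q_t)$.
\item[(ii)] For all momenta $k,k'$,
\[
\Big\langle\,\Big|\hat\phi(k)\cdot\hat\phi(k')-\frac{\delta_{k,-k'}+\sum_{\tau,\tau'}(q_t)_{(k,\tau)(k',\tau')}}{2\sqrt{\om_k\om_{k'}}}\Big|\,\Big\rangle_{\Psi^N_t}\longrightarrow0 .
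\]
\end{enumerate}
Moreover:
\begin{enumerate}
\item[(iii)] The ground states $\Omega^N$ of the Hamiltonian with $\gamma=0$ are admissible with datum $q_0=0$ for the Hamiltonian with any $\gamma$.
\end{enumerate}
\end{thm}

Statement (i) covers, for instance, the occupation numbers per component. Statement (ii) gives convergence of the two-point function. Statement (iii) says that the theorem applies to a sudden change of the mass in the interacting vacuum. In that case $\sigma_t$ is constant in space, and $\av{|\hat\phi(k)|^2}_{\Psi^N_t}\to|f_k(t)|^2$, where
\[
\ddot f_k+(\om_k^2+\sigma_t)f_k=0,\qquad \sigma_t=\gamma+\lambda\sum_k\Big(|f_k|^2-\frac1{2\om_k}\Big),
\]
with $f_k(0)=(2\om_k)^{-1/2}$ and $\dot f_k(0)=-i\om_kf_k(0)$. Statement (iii) is also a Hamiltonian counterpart of the convergence proved in \cite{SZZ}, with no restriction on mass or coupling.

\begin{rem}
(i) Since $\Lambda_N$ is arbitrary, the errors for the quench vanish in the iterated limit $\lim_N\limsup_\Lambda$. We neither need nor prove that the limit $\Lambda\to\infty$ exists at fixed $N$. (ii) The initial states need not be Gaussian, translation invariant or $O(N)$-invariant. (iii) The volume is fixed, and we obtain no rate of convergence.
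\end{rem}

\section{Proof of Main Theorem}

The proof has two parts. First we show that, in the limit, the Heisenberg operators $Q_{\nu\nu'}(t)$ commute at equal times and solve \eqref{hartree} as an operator identity. Then we show that such an operator solution cannot develop a variance. We begin by formulating the second part.

\begin{defn}\label{D:op}
An \emph{operator solution} is a symmetric array $\mathsf Q(t)$ of bounded operators on a Hilbert space with the following properties. Its entries are norm continuous in $t$. For each $t$ they are normal and commute, and all points $q$ of their joint spectrum obey $\|q\|_{(1/8)}\le C$, locally uniformly in $t$. Finally, \eqref{hartree} holds in integrated form with $\sigma=\gamma+\lambda\rho(\mathsf Q)$. For a unit vector $\chi$ we define
\begin{equation}\label{alpha}
\alpha_t:=\sum_{\nu,\nu'}(\om_k+\om_{k'})^{1/4}\big\|\big(\mathsf Q_{\nu\nu'}(t)-\av{\mathsf Q_{\nu\nu'}(t)}_\chi\big)\chi\big\|^2 .
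\end{equation}
\end{defn}

\begin{lem}\label{L:var}
For every operator solution and every $T>0$ there is a $C$ such that, for $|t|\le T$,
\[
\alpha_t\le C\alpha_0+C\Big|\int_0^t\alpha_s\,ds\Big| .
\]
\end{lem}

The first part rests on two estimates for the microscopic model, both uniform in $\Lambda$.

\begin{lem}\label{L:energy}
We have $|\cE_\gamma-\cE_0|\le CN$. For $K\le\Lambda$, every $k$, and unit vectors $\chi$ in the form domain of $H$,
\begin{equation}\label{energy}
\sum_{|l|\le K}\om_l^{3/4}\av{a(l)^*\cdot a(l)}_\chi+\av{|\hat\phi(k)|^4}_\chi\le C\av{1+H/N}_\chi+C_K/N .
\end{equation}
For fixed $k,p,E$ and unit vectors $\psi\in\Ran P_E$ we have $\av{|\hat\phi(k)|^p}_\psi\le C$.
\end{lem}

\begin{lem}\label{L:field}
Fix $E$ and $\nu=(k,\tau)$. For $|k|+1\le K\le\Lambda$ put
\[
\sigma_K:=\gamma+\lambda\wick{|\Pi_K\phi|^2},\qquad F_K(k):=\sum_{|l|\le K}\hat\sigma_K(k-l)\hat\phi(l).
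\]
There are a vector $r_\nu$ of multiplication operators and a vector $\tilde r_\nu$ of operators such that
\begin{equation}\label{field}
[b_\nu+r_\nu,H]=\tau\om_kb_\nu+\tau(2\om_k)^{-1/2}F_K(k)+\tilde r_\nu
\end{equation}
on $\Ran P_E$, and such that, for all unit vectors $\psi\in\Ran P_E$,
\[
\nn{r_\nu\psi}+\nn{\tilde r_\nu\psi}\le CK^{-c}+C_K\Big(\frac{\log N}N\Big)^{1/2}.
\]
\end{lem}

We take the limit by means of an ultraproduct.

\begin{defn}\label{D:lim}
Fix a free ultrafilter on $\mathbb N$ and denote limits along it by $\Lim$. Bounded sequences $\chi_N\in L^2(\mu)$, modulo null sequences, form a Hilbert space with scalar product $\Lim\av{\chi'_N,\chi_N}$. Let $\cK$ be the closure of the set of classes $[\chi_N]$ with $\chi_N\in\Ran P_E$ for some $E$. The formula $f(h)[\chi_N]:=[f(H/N)\chi_N]$, $f\in C_0(\mathbb R)$, defines a self-adjoint operator $h\ge0$ on $\cK$. We set
\[
\cK_E:=\Ran 1(h\le E),\qquad \cU_t[\chi_N]:=[e^{-itH}\chi_N].
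\]
The unitaries $\cU_t$ preserve $\cK_E$. Every $\chi\in\cK_E$ has a representative in $\Ran P_{E+1}$. We call such a representative \emph{good}.
\end{defn}

\begin{lem}\label{L:limit}
For every $E$ there is an array $\mathsf Q$ of bounded operators on $\cK_E$ with the following properties.
\begin{enumerate}
\item[(a)] Let $\chi_N$ be a good representative of $\chi\in\cK_E$. Let $\chi'=[\chi_N']$ be any class with $\av{1+\cN_K}_{\chi'_N}$ bounded, where $K\ge|k|,|k'|$. Then $\Lim\av{\chi'_N,Q_{\nu\nu'}\chi_N}=\av{\chi',\mathsf Q_{\nu\nu'}\chi}$.
\item[(b)] $\mathsf Q(t):=\cU_t^*\mathsf Q\,\cU_t$ is an operator solution.
\end{enumerate}
Moreover:
\begin{enumerate}
\item[(c)] $\Lim\av{\cN_K}_{\Omega^N}=0$ for every $K$.
\end{enumerate}
\end{lem}

\begin{proof}[\textbf{Proof of Theorem \ref{T}}]
Let $O$ be a bilinear observable that involves only modes $|k|\le K$. On the eigenspace $\cN_K=y$ we have $\nn{a(k)\chi}^2\le y\nn\chi^2$ and $\nn{a(k)^*\chi}^2\le(1+y)\nn\chi^2$. Each $Q_{\nu\nu'}$ is normal ordered and shifts $\cN_K$ by $0$ or $\pm2/N$. Hence $O^2\le C(\cN_K+1/N)(\cN_K+1)$. By operator monotonicity of the square root,
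\begin{equation}\label{absO}
\av{|O|}_\chi\le C\av{\cN_K+1/N}_\chi^{1/2}\av{\cN_K+1}_\chi^{1/2}.
\end{equation}

\step{Uniqueness.} Two solutions $q,\tilde q$ with the same initial value give the operator solution $\mathrm{diag}(q,\tilde q)$ on $\mathbb C^2$. For $\chi=(1,1)/\sqrt2$ we have $\alpha_t=\frac14\|q_t-\tilde q_t\|_{(1/8)}^2$. This vanishes by Lemma~\ref{L:var} and Gr\"onwall's lemma.

\step{Existence and claim (i).} It suffices to prove convergence along an arbitrary free ultrafilter. By the energy bound in \eqref{adm}, $\Psi:=[\Psi^N]$ is a unit vector in $\cK$. Take $E$ so large that $\Psi_E:=1(h\le E)\Psi\ne0$. For a good representative $\chi_N$ of any $\chi\in\cK_E$, the bounds \eqref{adm}, \eqref{energy} and \eqref{absO} give
\[
|\av{\Psi^N,(O-O(q_0))\chi_N}|^2\le\av{|O-O(q_0)|}_{\Psi^N}\av{|O-O(q_0)|}_{\chi_N}\longrightarrow0 .
\]
By Lemma~\ref{L:limit}(a), this means that $\mathsf Q\Psi_E=q_0\Psi_E$. Thus $\alpha_0=0$ for the normalized vector $\Psi_E$, and Lemma~\ref{L:var} gives $\alpha_t=0$ for all $t$. In other words, $\mathsf Q(t)\Psi_E=q_t\Psi_E$ with a numerical array $q_t$. Applying the operator equation to $\Psi_E$ shows that $q_t$ solves \eqref{hartree}. By uniqueness, $q_t$ depends neither on $E$ nor on the ultrafilter.

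Let $\chi_N$ be a good representative of $\cU_t\Psi_E$, and put $o:=O(q_t)$. Then
\[
\frac d{d\theta}\av{e^{i\theta(O-o)}}_{\chi_N}=i\av{e^{-i\theta(O-o)}\chi_N,(O-o)\chi_N}.
\]
The unitary $e^{-i\theta O}$ acts on each component as a Bogoliubov transformation with a fixed generator, for the time $\theta/N$. It therefore keeps $\av{1+\cN_K}$ bounded. By Lemma~\ref{L:limit}(a), the right side tends to zero for every bounded sequence $\theta=\theta_N$, that is, locally uniformly in $\theta$. Hence $\Lim\av{e^{i\theta(O-o)}}_{\chi_N}=\|\Psi_E\|^2$. Letting $E\to\infty$ gives $\Lim\av{e^{i\theta(O-o)}}_{\Psi^N_t}=1$, which proves (i).

\step{Claim (ii).} Convergence in probability follows from (i). Uniform integrability follows from \eqref{energy} and conservation of energy.

\step{Claim (iii).} The operator $L+NU$ is affine in $\gamma$. Therefore
\[
\av{H}_{\Omega^N}\le2\cE_0-\cE_{-\gamma}-\cE_\gamma\le CN
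\]
by Lemma~\ref{L:energy}. The second condition in \eqref{adm} follows from \eqref{absO} and Lemma~\ref{L:limit}(c).
\end{proof}

It remains to prove the four lemmas.

\begin{proof}[\textbf{Proof of Lemma \ref{L:var}}]
Put $q:=\av{\mathsf Q}_\chi$, $\xi:=(\mathsf Q-q)\chi$ and $\zeta:=(\sigma-\av\sigma_\chi)\chi=\lambda\rho(\xi)$. Then $\alpha_t=\|\xi\|^2_{(1/8)}$, and $\|\zeta\|_{1/8}^2\le C\alpha_t$ by Lemma~\ref{L:prop}(i). Apply \eqref{hartree} to $\chi$ and project with $p^\perp:=1-|\chi\rangle\langle\chi|$. This gives
\[
i\partial_t\xi_{\nu\nu'}=(\tau\om_k+\tau'\om_{k'})\xi_{\nu\nu'}+\frac{(\tau+\tau')\hat\zeta(k+k')}{4\sqrt{\om_k\om_{k'}}}+\eta_{\nu\nu'}+\eta_{\nu'\nu},\qquad \eta:=p^\perp B_\sigma\xi+B_\zeta q .
\]
At a fixed time, the spectral theorem represents all $\hat\sigma(p)$ as multiplication operators, with $\|\sigma\|_{1/8}\le C$ pointwise. Lemma~\ref{L:prop}(ii), used pointwise, gives $\|\eta\|^2_{(1/8)}\le C\alpha_t$. The second term on the right vanishes unless $\tau=\tau'$. Its contribution to Duhamel's formula is therefore bounded by Lemma~\ref{L:prop}(iii). The claim follows.
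\end{proof}

The proofs of Lemmas \ref{L:energy} and \ref{L:field} use three mechanisms.
\begin{itemize}
\item We write $V=LS$. Integration by parts in Euclidean time then replaces derivatives of $V$ by derivatives of $S$, which are less singular by one power of the frequency.
\item The counterterm enters only through $S''S'-\delta\phi$ and its derivative. These stay finite as $\Lambda\to\infty$.
\item Gaussian bounds on polynomials carry over to all states of energy $O(N)$, at the cost of an arbitrarily small power of the frequency.
\end{itemize}

\begin{defn}\label{D:dress}
Let $V_K:=\frac\lambda4\int\wick{|\Pi_K\phi|^4}\,dx$ and
\[
S:=L^{-1}V,\qquad S_K:=L^{-1}V_K,\qquad S_>:=S-S_K,
\]
\[
D:=\partial+S',\qquad W:=S''S'-(\gamma+\delta)\phi .
\]
The derivative of $W$ is the symmetric operator $W'=(S'')^2+S'''[S',\cdot,\cdot]-\gamma-\delta$. For a parameter $0<\kappa\le1/8$ we put
\[
X:=1+\|\phi\|_{\mathcal C}+\|S'\|_{-1/2-\kappa}+\|\om^{-\kappa}S''\om^{-\kappa}\|+\|W\|_{-3/4}+\|\om^{-3/4}W'\om^{-1/3}\| ,
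\]
where the norms without index are operator norms.

A \emph{weight of scale $M$} is a function $g\ge1$ on $\FF$ such that
\begin{equation}\label{weight}
g(\phi+f)\le(1+\|\Pi_Mf\|_{1/2})^ng(\phi)\quad\text{for all }\phi,f,\qquad \|g\|_{L^p(\mu)}\le C_p\quad\text{for all }p<\infty .
\end{equation}
For a function $G\ge0$ and a number $a>0$ we write $G\preceq a$ if $G\le a\sum_MM^{-\eps}g_M$ with weights $g_M$ of scale $M$. Here $\eps>0$, $n$ and $C_p$ must not depend on $N,\Lambda,K,M$.
\end{defn}

Lemma~\ref{L:gauss} shows that $X\preceq1$.

We next set up a stochastic control problem. Let $B$ be a Brownian motion in $\FF$ whose $N$ components are independent and standard in $L^2(\mathbb T^2)$. Let $Z$ be a stationary solution of $dZ=-\om Z\,dt+dB$. It has generator $-L$ and invariant law $\mu$. A \emph{control} on $[0,T]$, $T\in\mathbb N$, is an adapted, absolutely continuous process $u$ with $\EE\int_0^T(\|v\|_0^2+\|u\|_0^4)\,dt<\infty$, where $v:=\dot u+\om u$. Its cost is
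\[
J_T(u):=\EE\int_0^T\Big(\tfrac12\|v\|_0^2+U(Z+u)\Big)dt .
\]

We use the Bou\'e--Dupuis formula \cite{BD} in the following form, which is due to \"Ust\"unel \cite{U}; see also \cite[Theorem 2]{BG}. If $G$ is a functional of a standard finite-dimensional Brownian motion $B$ on a bounded interval, and $G,e^{-G}\in L^2$, then
\[
-\log\EE e^{-G(B)}=\inf_v\EE\Big[G\Big(B+\int^{\,\cdot}v\Big)+\frac12\int\sum_iv_i^2\Big],
\]
with the infimum taken over progressively measurable $v$. We realize $Z(0)$ as $(2\om)^{-1/2}(B(0)-B(-1))$. We can then either drop the cost on $[-1,0]$ or set $v=0$ there. For bounded functionals $\mathcal F$ this gives
\begin{equation}\label{BD}
\inf_u\big\{NJ_T(u)-\EE\mathcal F(Z+u)\big\}\le-\log\EE\,e^{\mathcal F(Z)-N\int_0^TU(Z)dt}\le\inf_{u(0)=0}\big\{NJ_T(u)-\EE\mathcal F(Z+u)\big\}.
\end{equation}

In the control problem, $V,S,W,X$ and their derivatives are evaluated at $Z(t)$ unless another argument is shown. Define
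\begin{gather*}
Y(t):=\int_0^te^{-(t-s)\om}S'(Z(s))\,ds,\qquad w:=u+Y,\qquad y:=\dot w+\om w=v+S',\qquad \ell:=y+S''u,\\
\Theta:=\|\ell\|_0^2+\|u\|_{L^4}^4+\|y\|_{-\kappa}^2+\|w\|_{1-\kappa}^2,\qquad \cX:=X+\|Y\|_{L^4}+\|Y\|_{1/2-\kappa}.
\end{gather*}
Minkowski's inequality, applied mode by mode, gives $\EE\|Y\|^2_{1/2-\kappa}\le\EE\|S'\|^2_{-1/2-\kappa}\le C$. By translation invariance and Gaussian hypercontractivity, all moments of $\cX$ are then bounded uniformly in $t,N,\Lambda$. We also note that
\begin{equation}\label{wder}
\frac d{dt}\|w\|^2_{1/2-\kappa}=-2\|w\|_{1-\kappa}^2+2(\om^{1-\kappa}w,\om^{-\kappa}y).
\end{equation}

\begin{lem}\label{L:control}
Let $J_T^0:=\EE\int_0^T\big(-\frac12\|S'\|_0^2+(W,Y)-\frac12(Y,W'Y)\big)dt$. With constants independent of $T$ and $u$,
\begin{align}
J_T(u)&\ge J^0_T+c\,\EE\int_0^T\Theta\,dt-CT-C_*\quad\text{for every control }u,\label{lower}\\
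T\cE_\gamma/N&\le J_T^0+CT+C_* .\label{upper}
\end{align}
\end{lem}

\begin{proof}
Let $f$ be an adapted, absolutely continuous process. Differentiating $V=LS$ by means of \eqref{calc} and applying It\^o's formula, we find
\[
d\,S^{(n)}[f,\dots,f]=\big(nS^{(n)}[\dot f+\om f,f,\dots,f]-V^{(n)}[f,\dots,f]\big)dt+d(\text{martingale}).
\]
Up to boundary terms, we may therefore make the following replacements under $\EE\int_0^T$:
\begin{align*}
(V',u)+\tfrac12(u,V''u)&\ \to\ (v,S'+S''u),\\
\tfrac16\big(V'''[u,u,u]-V'''[w,w,w]\big)&\ \to\ -\tfrac12S'''[S',u,u]-\tfrac12S'''[y,Y,u+w].
\end{align*}
Since $w-u=Y$, the boundary terms and the martingale integrands are at most quadratic in $u$. In particular, the martingales have mean zero. Now expand $U(Z+u)$ in powers of $u$, make these replacements, and complete the square in $v$. The result is
\begin{equation}\label{ident}
J_T(u)=J_T^0+\EE\int_0^T\Big(\tfrac12\|\ell\|_0^2+\tfrac\lambda4\|u\|_{L^4}^4+R\Big)dt+\text{boundary terms},
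\end{equation}
where
\[
R:=-(W,w)-\tfrac12(w,W'(w-2Y))+\lambda\int(Z\cdot w)|w|^2dx-\tfrac12S'''[y,Y,u+w].
\]
A translation by $z$ changes $|w|^2w$ by at most $C|z|^{3/4}\|w\|_{L^4}^2\|w\|_{3/4}$ in $L^1$. Hence $\|\Delta_M(|w|^2w)\|_{L^1}\le CM^{-3/4}\|w\|_{L^4}^2\|w\|_{3/4}$. Together with the definition of $X$ and Lemma~\ref{L:gauss}(iii), this gives
\begin{equation}\label{Rbound}
|R|\le CX\Big(\|w\|_{3/4}\big(1+\|w-2Y\|_{1/3}+\|w\|^2_{L^4}\big)+\|y\|_{-\kappa}\|Y\|_{L^4}\|u+w\|_{L^4}\Big).
\end{equation}

\step{Estimate \eqref{lower}.} We have $\|w\|_{L^4}\le C\cX(1+\Theta)^{1/4}$ and
\[
\|w\|_{3/4}\le\|w\|_0^{1/7}\|w\|_{7/8}^{6/7}\le C\cX(1+\Theta)^{13/28}.
\]
Since $\|S''u\|_{-\kappa}\le X\|w-Y\|_\kappa$, it follows that
\begin{equation}\label{sub}
|R|+\|S''u\|_{-\kappa}^2\le C\cX^4(1+\Theta)^{27/28}.
\end{equation}
From \eqref{wder} and $y=\ell-S''u$ we obtain
\[
\int_0^T\Theta\,dt\le C\int_0^T\big(\|\ell\|_0^2+\|u\|_{L^4}^4+\|S''u\|^2_{-\kappa}\big)dt+\|u(0)\|_{1/2-\kappa}^2 .
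\]
Integrating the derivative of $\|u\|_0^3$ over the first and the last unit interval gives
\[
\EE\big(\|u(0)\|_0^3+\|u(T)\|_0^3\big)\le C_*\Big(1+\EE\int_0^T\Theta\,dt\Big).
\]
All boundary terms are at most quadratic in $u$. By Young's inequality they are bounded by an arbitrarily small multiple of $\EE\int\Theta\,dt$, plus $C_*$. Likewise, the integrated expectation of \eqref{sub} is bounded by an arbitrarily small multiple of $\EE\int\Theta\,dt$, plus $CT$. This proves \eqref{lower}.

\step{Estimate \eqref{upper}.} Define a control $u=w-Y$ by the linear equation
\[
\dot w+\om w=-S''(w-Y)-C_0X^2w,\qquad w(0)=0,
\]
so that $\ell=-C_0X^2w$. We have $|(w,S''w)|\le CX\|w\|_0\|w\|_{1/2}$. For large $C_0$ it follows that $\frac d{dt}\|w\|_0^2\le-m\|w\|_0^2+C\cX^4$. Thus all moments of $\|w\|_0$ and of $\|\ell\|_0$ are bounded uniformly in $t$. Next,
\[
\|w(t)\|_{3/4}\le C\int_0^t\frac{e^{-m(t-s)/2}}{(t-s)^{7/8}}\|y(s)\|_{-\kappa}\,ds,\qquad
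\|y\|_{-\kappa}\le C\cX^2\big(1+\|w\|_0^{1/2}\|w\|_{3/4}^{1/2}\big).
\]
The number $A_p:=\sup_t(\EE\|w\|_{3/4}^p)^{1/p}$ is finite because of the cutoff, and these inequalities give $A_p\le C(1+A_p^{1/2})$. Hence all moments of $\|w\|_{3/4}$, $\|w\|_{L^4}$ and $\|y\|_{-\kappa}$ are bounded. Now \eqref{ident} and \eqref{Rbound} give $J_T(u)\le J^0_T+CT+C_*$. By the Feynman--Kac formula, $\EE e^{-N\int_0^T U(Z)dt}\le e^{-T\cE_\gamma}$. Therefore \eqref{BD} yields $T\cE_\gamma\le NJ_T(u)$.
\end{proof}

\begin{proof}[\textbf{Proof of Lemma \ref{L:energy}}]
Take $\kappa=1/8$. Together with \eqref{energy} we shall prove
\begin{equation}\label{Dbound}
\nn{D\chi}_0^2\le C\av{1+H/N+X^{48}}_\chi .
\end{equation}
All quadratic forms involved are real, so it suffices to treat real $\chi\in C_c^\infty$. The forms are unchanged under $\chi\mapsto|\chi|$, and $(\chi^2+\eta^2)^{1/2}\to|\chi|$ as $\eta\to0$ in $H^1(\mu)$ with any polynomial weight. We may thus assume that $\chi$ is normalized, smooth, positive, and constant outside a compact set.

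Let $\phi$ be a stationary solution of $d\phi=(-\om\phi+\partial\chi/\chi)\,dt+dB$ with law $\chi^2\mu$. Then $u:=\phi-Z$ is a control with $v=(\partial\chi/\chi)(\phi)$, and $NJ_T(u)=T(\av H_\chi+\cE_\gamma)$. Lemma~\ref{L:control} gives
\begin{equation}\label{avTheta}
\limsup_{T\to\infty}\frac1T\,\EE\int_0^T\Theta\,dt\le C\av{1+H/N}_\chi .
\end{equation}
Taking the infimum over $\chi$ in \eqref{lower}, we also get $|T\cE_\gamma/N-J_T^0|\le CT+C_*$. The processes $Z$ and $Y$ lie in different Wiener chaoses, so $J^0_T$ depends on $\gamma$ only through $\frac\gamma2\EE\int_0^T\|Y\|_0^2\,dt$. Letting $T\to\infty$ gives $|\cE_\gamma-\cE_0|\le CN$.

At every time, $v=y-S'$ and Lemma~\ref{L:gauss}(iii) yield
\[
\nn{\Pi_K\partial\chi}_{-1/8}^2=\EE\|\Pi_Kv\|^2_{-1/8}\le2\,\EE\Theta+C_K/N,\qquad \av{|\hat\phi(k)|^4}_\chi\le C(1+\EE\Theta).
\]
Averaging in time and using \eqref{avTheta} proves \eqref{energy}.

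For \eqref{Dbound} we use that $S'$ is cubic, so that
\[
(D\chi/\chi)(\phi)=v+S'(Z+u)=\ell+\tfrac12S'''(Z+u/3)[\,\cdot\,,u,u].
\]
Put $\cX_1:=\cX+X(\phi)$. By Lemma~\ref{L:gauss}(iii), the last term has $L^2$-norm at most $C\cX_1\|u\|_{L^4}^2$. Since $w=\phi-Z+Y$, Bernstein's inequality gives $\|w\|_{\mathcal C}\le C\cX_1$. Interpolating between $L^\infty$ and $L^2$, we find
\[
\|\Delta_Mw\|_{L^4}\le C\min\big\{M^{5/8}\cX_1,\ M^{-1/8}\cX_1^{1/2}\Theta^{1/4}\big\}\le CM^{-1/32}\cX_1\Theta^{7/32}.
\]
Consequently
\[
\|(D\chi/\chi)(\phi)\|_0^2\le2\Theta+C\cX_1^6(1+\Theta)^{7/8}\le C(\Theta+\cX_1^{48}),
\]
and \eqref{avTheta} gives \eqref{Dbound}.

The last claim of the lemma follows from $|\hat\phi(k)|\le C\om_k^{5/8}X$ and Lemma~\ref{L:transfer} below, whose proof does not use that claim.
\end{proof}

\begin{lem}\label{L:transfer}
Let $\psi\in\Ran P_E$ be a unit vector. If $G\preceq a$, then for every $p\ge1$
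\begin{equation}\label{transfer}
\nn{G^p\psi}+\nn{G^pD\psi}_0\le Ca^p .
\end{equation}
Moreover, $\nn{D\psi}_0\le C$ and $\nn{D\psi}_{1/4}^2\le CN$.
\end{lem}

\begin{proof}
\textsc{The first term in \eqref{transfer}.} Let $g$ be a weight of scale $M$. We claim that
\begin{equation}\label{gpsi}
\nn{g\psi}\le C_\eta M^\eta\qquad\text{for every }\eta>0 .
\end{equation}
Truncation from above preserves \eqref{weight}, so we may assume that $g$ is bounded. Take $\mathcal F(\phi):=2N\sum_{i=0}^T\log g(\phi(i))$ in \eqref{BD}. By \eqref{weight},
\[
\EE\log g(Z+u)\le C+n\kappa\log M+n\,\EE\|w-Y\|_{1/2-\kappa}.
\]
By \eqref{wder}, $\sum_{i=0}^T\|w(i)\|^2_{1/2-\kappa}\le C\int_0^T\Theta\,dt$. With $c$ as in \eqref{lower}, we thus have
\[
N^{-1}\EE\mathcal F(Z+u)\le(T+1)(C+2n\kappa\log M)+c\,\EE\int_0^T\Theta\,dt .
\]
Let $A:=g^Ne^{-H}g^N$. The Feynman--Kac formula, \eqref{BD} and Lemma~\ref{L:control} give
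\[
\log\av{g^N,A^Tg^N}\le N(T+1)(C+2n\kappa\log M)+C_* .
\]
The operator $A$ is positive and preserves positivity, and $g\ge1$. Hence $\av{A^T}_\chi\le\|\chi\|_\infty^2\av{g^N,A^Tg^N}$ for all bounded $\chi$. Such $\chi$ are dense, so letting $T\to\infty$ gives $\|A\|\le(CM^{n\kappa})^{2N}$. Therefore
\[
\nn{g\psi}\le\nn{g^N\psi}^{1/N}\le\big(\|A\|^{1/2}e^{EN/2}\big)^{1/N}\le CM^{n\kappa}.
\]
As $\kappa>0$ may be taken arbitrarily small, \eqref{gpsi} follows. Powers of weights are weights. Minkowski's inequality in $L^{2p}(|\psi|^2\mu)$ now bounds the first term in \eqref{transfer}.

\step{The second term in \eqref{transfer}.} From now on $\kappa=1/8$. By \eqref{Dbound} and the previous step, $\nn{D\psi}_0\le C$. A weight is locally Lipschitz and of polynomial growth, with $\|\partial g\|_0\le CM^{1/2}g/N$. We apply \eqref{Dbound} to $g\psi$ and use
\[
D(g\psi)=gD\psi+(\partial g)\psi,\qquad \av H_{g\psi}=\mathrm{Re}\av{g^2\psi,H\psi}+\tfrac N2\nn{(\partial g)\psi}_0^2 .
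\]
With \eqref{gpsi} this gives $\nn{gD\psi}_0\le CM$ for every weight of scale $M$. By H\"older's inequality, for every $j\ge1$,
\[
\nn{g^pD\psi}_0\le\nn{D\psi}_0^{1-1/j}\nn{g^{pj}D\psi}_0^{1/j}\le CM^{1/j}.
\]
We conclude by Minkowski's inequality as before.

\step{Higher regularity.} From \eqref{calc} we obtain
\begin{equation}\label{comm}
V'=(L+\om)S',\qquad[\partial,H]=\om\partial+U',\qquad[S',H]=-LS'+S''\partial .
\end{equation}
Adding the two commutators gives the pull-through formula
\begin{equation}\label{pull}
DH=(H+\om+S'')D-W .
\end{equation}
Apply it to $\psi$, take the scalar product with $\om^{-1/2}D\psi$, and use $H\ge0$. This yields
\[
\nn{D\psi}_{1/4}^2\le C\nn{D\psi}_0\nn{DH\psi}_0+C\big(\nn{XD\psi}_0+\nn{X\psi}\big)\nn{D\psi}_{1/4}.
\]
The vector $H\psi$ lies in $\Ran P_E$ and has norm at most $EN$. So the right side is at most $CN+C\nn{D\psi}_{1/4}$.
\end{proof}

\begin{proof}[\textbf{Proof of Lemma \ref{L:field}}]
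The first and third identities in \eqref{comm} also hold for $V_K$ and $S_K$. Subtracting $[S_K',H]$ from $[D,H]$ therefore gives
\begin{equation}\label{split}
[\partial+S_>',H]=\om\partial+V_K'+\gamma\phi+\Big\{\om S_>'-(S_>''S'-\delta\phi)+S''_>D\Big\}.
\end{equation}
The $k$-th Fourier coefficient of $V'_K+\gamma\phi$ equals
\[
F_K(k)-\frac\lambda N\sum_{|l|\le K}\om_l^{-1}\,\hat\phi(k).
\]
For $\tau=1$ we take the $k$-th coefficient of \eqref{split} and divide by $\sqrt{2\om_k}$. The operator $r_\nu$ is the contribution of $S'_>$ on the left side. All error terms that are multiplication operators have norm at most $CK^{-c}+C_K/N$ on $\Ran P_E$, by Lemmas \ref{L:gauss} and \ref{L:transfer}.

It remains to bound the term $S''_>D$. Put $\theta:=1/(8+\log N)$ and $G:=\|\Pi^kS_>''\om^{-2\theta}S''_>\Pi^k\|$. Pointwise on $\FF$ we have $\|\Pi^kS''_>D\psi\|_0^2\le G\|D\psi\|_\theta^2$. Hence
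\[
\nn{\Pi^kS_>''D\psi}_0^2\le\nn{GD\psi}_0\,\nn{D\psi}_{2\theta}.
\]
By Lemmas \ref{L:gauss}(ii) and \ref{L:transfer},
\[
\nn{GD\psi}_0\le C\Big(K^{-c}+\frac{\log N}N\Big),\qquad
\nn{D\psi}_{2\theta}\le\nn{D\psi}_0^{1-8\theta}\nn{D\psi}_{1/4}^{8\theta}\le CN^{4\theta}\le C .
\]
This proves the case $\tau=1$. The case $\tau=-1$ follows from $b_{(k,-)}=\sqrt{2\om_k}\,\hat\phi(k)-b_{(k,+)}$ and $[\phi,H]=\partial-\om\phi$.
\end{proof}

\begin{proof}[\textbf{Proof of Lemma \ref{L:limit}}]
\textsc{Rows and columns.} Define $\cK_E^{(n)}$ like $\cK_E$, but starting from $L^2(\mu)\otimes(\mathbb C^N)^{\otimes n}$. A vector of operators $A=(A_j)$ acts in two ways. The \emph{column} $A^c\xi:=(A_j\xi)_j$ appends an index, and the \emph{row} $A^r(\xi_j)_j:=N^{-1}\sum_jA_j\xi_j$ removes one. The adjoint of $A^c$ is $(A^*)^r$.

The columns of $b_\nu$ are bounded on $\Ran P_E$ by \eqref{energy}. For a vector of multiplication operators, the row norm on $\Ran P_E$ is at most the column norm, by the pointwise Cauchy--Schwarz inequality. The commutation relations give
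\[
\nn{(a(k)^*)^r\xi}^2=\frac1N\nn\xi^2+\frac1{N^2}\sum_{i,j}\av{a_j(k)\xi_i,a_i(k)\xi_j}\le\frac1N\nn\xi^2+\nn{a(k)^c\xi}^2 .
\]
Since $a(k)=\sqrt{2\om_k}\,\hat\phi(k)-a(-k)^*$, the rows of all $b_\nu$ are bounded on $\Ran P_E$ as well.

By Lemmas \ref{L:energy} and \ref{L:field}, the commutator of $(b_\nu+r_\nu)P_E$ with $H$ has column norm at most $C_K$. Each of its components, and hence its row, has norm at most $C_K\sqrt N$. Let $f\in C_c^\infty(\mathbb R)$. Fourier inversion gives $\|[f(H/N),A]\|\le C\|[H,A]\|/N$ for bounded $A$. Letting first $N$ and then $K$ tend to infinity, we conclude that
\[
[f(H/N),b_\nu]P_E\longrightarrow0\qquad\text{in column norm and in row norm}.
\]
Acting on good representatives, $b_\nu$ therefore induces bounded operators
\[
\mathsf b_\nu^c:\cK^{(n)}_E\to\cK_E^{(n+1)},\qquad \mathsf b^r_\nu:\cK_E^{(n+1)}\to\cK_E^{(n)}.
\]
We define $\mathsf Q_{\nu\nu'}$ as $\mathsf b_\nu^r\mathsf b^c_{\nu'}$ minus the constant $b_\nu\cdot b_{\nu'}-Q_{\nu\nu'}$.

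To prove (a), write $\av{\chi'_N,b_\nu\cdot b_{\nu'}\chi_N}=\av{(b_\nu^*)^c\chi'_N,b_{\nu'}^c\chi_N}$. The left vector is bounded. We may thus replace the right vector by a good representative of $\mathsf b^c_{\nu'}\chi$, and then move $b_\nu$ back to the right.

We also record that products of rows and columns of the operators $\hat\phi(l)$ converge to the products of their limits. Indeed, suppose that $\nn{\xi_N-\xi_N'}\to0$ and that all moments of $|\hat\phi(l)|$ are bounded in both sequences. Then $\nn{\,|\hat\phi(l)|(\xi_N-\xi'_N)}\to0$ by Cauchy--Schwarz. By the last claim of Lemma~\ref{L:energy}, we may therefore pass to a good representative after each factor. In particular, $F_K(k)^c$ induces the operator
\[
\mathsf F_K(k):=\sum_{|l|\le K,\ \tau}(2\om_l)^{-1/2}\,\mathsf b^c_{(l,\tau)}\,\hat\sigma_K(k-l),
\]
where now $\sigma_K=\gamma+\lambda\rho(\mathsf Q1_{|k|,|k'|\le K})$.

\step{The joint spectrum.} By the canonical commutation relations, the commutator of two columns has norm $O(N^{-1/2})$. The commutator of a row with a column that acts on a different index has norm $O(N^{-1})$. For good representatives we have $\Lim\av{\xi_N',AA'\xi_N}=\av{\mathsf A^*\xi',\mathsf A'\xi}$, so the limiting operators commute. Hence $\mathsf Q_{\nu\nu'}$ commutes with all columns. The array $\mathsf Q$ is closed under taking adjoints, so its entries also commute with all rows, and thus with each other.

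Let $q$ be a point of the joint spectrum. Denote by $n_{kl}$ and $\beta_{kl}$ its values on $a(k)^*\cdot a(l)$ and $a(k)\cdot a(l)$. By \eqref{energy}, $\sum_k\om_k^{3/4}n_{kk}\le C$. The value of $A^*\cdot A'$ at $q$ is a positive semidefinite form on the span of the $b_\nu$. The Cauchy--Schwarz inequality for this form gives
\[
|n_{kl}|^2\le n_{kk}n_{ll},\qquad \sum_k|\beta_{kl}|^2\le(1+\Tr n)\,n_{ll}.
\]
Hence $\|q\|_{(3/8)}\le C$. By Lemma~\ref{L:prop}(i), $\sigma_K\to\sigma$ in $H^{1/8}$, uniformly on the spectrum. The value of $\mathsf F_K(k)^*\mathsf F_K(k)$ at $q$ is at most $C(1+\|q\|_{(0)})\|\sigma_K\|_0^2$. Thus $\|\mathsf F_K(k)\|\le C$ uniformly in $K$.

\step{The equation of motion.} Integrating \eqref{field} gives
\[
\|\cU_t^*\mathsf b^c_\nu\,\cU_t-\cU_s^*\mathsf b_\nu^c\,\cU_s\|\le CK^{-c}+C_K|t-s|\qquad\text{for every large }K.
\]
This remains true if $\cU_t$ is replaced by the class of $e^{-it_NH}$ with $\Lim t_N=t$. By taking adjoints, it also holds for rows. Consequently $\mathsf Q(t)$ is norm continuous. It also follows that matrix elements of $b_\nu\cdot b_{\nu'}$, $F_K(k)\cdot b_{\nu'}$ and $b_\nu\cdot F_K(k')$ between evolved good representatives converge locally uniformly in $t$.

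Let $\chi_t,\chi_t'$ be two such evolved representatives. Put $\bar\nu:=(-k,-\tau)$, so that $b_{\bar\nu}=b_\nu^*$. With $A:=b_{\bar\nu}+r_{\bar\nu}$ and $A':=b_{\nu'}+r_{\nu'}$, acting as columns,
\[
i\frac d{dt}\av{A\chi'_t,A'\chi_t}=\av{A\chi_t',[A',H]\chi_t}-\av{[A,H]\chi'_t,A'\chi_t}.
\]
We integrate in time, insert \eqref{field}, and take $\Lim$. Since $\|\mathsf F_K\|\le C$, the terms that contain $r$ or $\tilde r$ are $O(K^{-c})$. The remaining integrand is the matrix element of the limit of
\[
(\tau\om_k+\tau'\om_{k'})\,b_\nu\cdot b_{\nu'}+\frac{\tau}{\sqrt{2\om_k}}F_K(k)\cdot b_{\nu'}+\frac{\tau'}{\sqrt{2\om_{k'}}}\,b_\nu\cdot F_K(k').
\]
In the limit, $\hat\sigma_K$ commutes with rows and columns. Expressed through $\mathsf Q$, this is the right side of \eqref{hartree} with $\sigma_K$ in place of $\sigma$ and with the sums cut off at $K$. The term containing $\tau+\tau'$ comes from normal ordering. Letting $K\to\infty$ proves (b).

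\step{The ground state.} Let $\gamma=0$, $\Omega:=[\Omega^N]$ and $A:=a(k)+r_{(k,+)}$. Since $H\Omega^N=0$ and $H\ge0$,
\[
\av{A\Omega^N,[A,H]\Omega^N}=-\av{A\Omega^N,HA\Omega^N}\le0 .
\]
Taking $\Lim$ and then $K\to\infty$, we obtain $\av{\om_kn_{kk}+t_k}_\Omega\le0$, where $t_k$ is the following function on the joint spectrum:
\[
t_k:=\mathrm{Re}\sum_{l,\tau}\frac{\hat\sigma(k-l)\,q_{(-k,-)(l,\tau)}}{2\sqrt{\om_k\om_l}} .
\]
By Lemma~\ref{L:prop}(i), $\sum_k|t_k|\le C$. The entries of $q$ with first sign $+$ are complex conjugates of entries with first sign $-$. Hence
\[
\sum_kt_k=\frac12\int\sigma\rho(q)\,dx=\frac\lambda2\|\rho(q)\|_0^2\ge0 .
\]
It follows that $\sum_k\om_k\av{n_{kk}}_\Omega\le0$, which proves (c).
\end{proof}

\appendix

\section{Gaussian Estimates}

A \emph{pair form} is a multilinear expression
\[
F[f_1,\dots,f_{2n}]=\sum_{k_1,\dots,k_{2n}}c(k_1,\dots,k_{2n})\prod_{\{i,j\}}\hat f_i(k_i)\cdot\hat f_j(k_j),
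\]
where the product runs over a fixed pairing of the $2n$ slots. We insert $\phi$ into some slots and Wick order. The other slots are \emph{test slots}, each with an exponent $s_i$. We let $\|F\|(\phi)$ be the supremum of $|F|$ over test fields with $\|f_i\|_{s_i}\le1$. To the slots that contain $\phi$ we assign $s_i:=\frac12-\eps$, with a small $\eps>0$.

\begin{lem}\label{L:pair}
$\displaystyle\|F\|\preceq\Big(\sum_{k_1,\dots,k_{2n}}|c|^2\prod_i\om_{k_i}^{-2s_i}\Big)^{1/2}$.
\end{lem}

\begin{proof}
Denote the right side by $a$. Split $F=\sum_MF_M$, where $M$ is the smallest dyadic number that bounds all momenta in the $\phi$-slots. If we use the exponent $\frac12$ in these slots, the kernel of $F_M$ has norm at most $CaM^{-\eps}$. Put
\[
\tilde g_M(\phi):=\sup_f\frac{\|F_M\|(\phi+f)}{(1+\|\Pi_Mf\|_{1/2})^{2n}} .
\]
This function satisfies the first inequality in \eqref{weight}, with exponent $2n$.

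Expand $F_M$ at $\phi+f$. In each term, every slot holds either $\phi$, still Wick ordered, or a deterministic field. Apply the Cauchy--Schwarz inequality in the momenta of the deterministic slots, and in the component indices of those pairs that have exactly one deterministic slot. The term is then bounded by the product of the norms of the deterministic fields, times a Hilbert space norm $G$ of a Wick polynomial that does not depend on these fields.

All sums over components are averages. For fixed component indices, the $L^2(\mu)$-norm of a Wick polynomial is at most $C$ times the norm of its kernel. Minkowski's inequality therefore gives $\|G\|_{L^2(\mu)}\le CaM^{-\eps}$, and hypercontractivity gives the same bound in every $L^p(\mu)$. Hence $g_M:=\max\{1,a^{-1}M^\eps\tilde g_M\}$ is a weight of scale $M$, and $\|F\|\le a\sum_MM^{-\eps}g_M$.
\end{proof}

Averages and $L^p$-means of weights of a given scale and exponent are again weights. Bounds of the form $G\preceq a$ may thus be summed, integrated, and combined in $L^p(dx)$.

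\begin{lem}\label{L:gauss}
\begin{enumerate}
\item[(i)] $X\preceq1$ for every $0<\kappa\le1/8$.
\item[(ii)] Fix $k$. Uniformly in $|k|+1\le K\le\Lambda$ and $0<\theta\le1/8$,
\begin{gather*}
\|\Pi^kS'_>\|_0\preceq K^{-c},\qquad\|\Pi^k(S_>''S'-\delta\phi)\|_0\preceq K^{-c}+C_K/N,\\
\|\Pi^kS''_>\om^{-2\theta}S''_>\Pi^k\|\preceq K^{-c}+(N\theta)^{-1}.
\end{gather*}
\item[(iii)] $\int\|\Pi_KS'\|_0^2\,d\mu\le C_K/N$, and
$|S'''(\phi)[f_1,f_2,f_3]|\le C\|\phi\|_{\mathcal C}\|f_1\|_{-\kappa}\|f_2\|_{L^4}\|f_3\|_{L^4}$.
\end{enumerate}
\end{lem}

\begin{proof}
We have
\begin{equation}\label{Sint}
S=\frac\lambda4\int_0^\infty dt\int\wick{|e^{-t\om}\phi|^4}\,dx .
\end{equation}
So $S$ is a pair form with kernel $\frac\lambda4(\om_{k_1}+\dots+\om_{k_4})^{-1}$ on $k_1+\dots+k_4=0$. In $S_>$ the denominator exceeds $K$, and we gain a factor $K^{-\eps}$ by lowering its power from $1$ to $1-\eps$. We take $\eps$ much smaller than $\kappa$.

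For $n\in\{2,3\}$, $s_i<1$ and $A:=\om_{k_1}+\dots+\om_{k_n}$ we shall use
\begin{equation}\label{vertex}
\sum_{k_1+\dots+k_n=p}A^{1-n+2\eps}\prod_i\om_{k_i}^{-2s_i}\le C\om_p^{\,e},\qquad e:=n-1-2\sum_is_i+2\eps,
\end{equation}
which holds whenever $e<0$, also for $\eps=0$. Indeed, in the region $A\sim M$ the largest momentum is determined by the others, and summing over those gives $CM^e$. Only $M\ge c\,\om_p$ occurs.

\step{The terms $\phi$ and $S'$.} Lemma~\ref{L:pair} with a constant test field gives $|\Delta_M\phi(x)|\preceq M^{1/2+\eps}$. Bernstein's inequality $\|\Delta_M\phi\|_{L^\infty}\le CM^{2/p}\|\Delta_M\phi\|_{L^p}$, with $p$ large, yields $\|\phi\|_{\mathcal C}\preceq1$.

For $S'$ with test exponent $\frac12+\kappa$, the squared kernel norm is at most $C\sum_p\om_p^{-2-2\kappa+8\eps}\le C$ by \eqref{vertex}. For $S'_>$ there is an extra factor $K^{-2\eps}$. The $i$-th component of $S'$ is an average over $j$ of Wick polynomials in $(\phi_i,\phi_j,\phi_j)$. These are mutually orthogonal, which gives the first claim of (iii).

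The second claim of (iii) follows from \eqref{Sint}. For $t\le1$ we use the standard bounds $\|e^{-t\om}\phi\|_{L^\infty}\le Ct^{-5/8}\|\phi\|_{\mathcal C}$ and $\|e^{-t\om}f\|_0\le Ct^{-\kappa}\|f\|_{-\kappa}$. For all $t$, the operator $e^{-t\om}$ has norm $e^{-mt}$ on every $L^p$.

\step{The term $S''$.} By \eqref{Sint},
\[
(f,S''f')=\int_0^\infty(e^{-t\om}f,\Gamma_te^{-t\om}f')\,dt,\qquad \Gamma_t(x)z:=\lambda\wick{\big(|\phi_t|^2z+2\phi_t(\phi_t\cdot z)\big)},
\]
where $\phi_t:=(e^{-t\om}\phi)(x)$ and $z\in\mathbb R^N$. Splitting according to the larger of the frequencies of $f$ and $f'$ gives
\[
\|\om^{-\kappa}S''\om^{-\kappa}\|\le C\sum_MM^{-\kappa}\int_0^\infty\sup_x\|\Pi_{2M}\Gamma_t(x)\|\,dt .
\]
Apply Lemma~\ref{L:pair} with constant test fields, and split the kernel according to the dyadic size $M'$ of the larger of its two momenta. This gives
\[
\|\Pi_{2M}\Gamma_t(x)\|\preceq\sum_{M'}\min\{M,M'\}\,(M')^{2\eps}e^{-ctM'}.
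\]
The integral of the right side over $t$ is at most $CM^{2\eps}$. The supremum over $x$ costs a factor $M^{2/p}$ by Bernstein's inequality. For large $p$ the sum over $M$ converges.

\step{Products of two vertices.} Consider $S''S'$, $S'''[S',\cdot,\cdot]$ and $S''\om^{-2\theta}S''$ with $0\le\theta\le1/8$, and the same expressions with $S_>$ in place of one or both factors. By Wick's theorem, each is a sum of a bounded number of pair forms with $r\le2$ contractions between the two vertices. The contractions produce only bounded factors in $N$: each one either closes a loop of indices, which gives $1$, or joins two pairs, which gives $1/N$.

Let $r\le1$. Each vertex then has $n=3-r$ remaining slots. They carry the total momenta $\pm p$, and we denote the sums of their frequencies by $A$ and $A'$. For $r=0$ and $r=1$, respectively, the kernel is bounded by
\[
C(AA')^{-1+\eps}\qquad\text{and}\qquad C\sum_l\om_l^{-1}(A+\om_l)^{-1+\eps}(A'+\om_l)^{-1+\eps}\le C(AA')^{-1/2+\eps}.
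\]
There is an extra factor $K^{-\eps}$ if $S_>$ occurs. We apply \eqref{vertex} at each vertex. Up to $O(\eps)$, the exponent $e$ is as follows:
\[
\begin{array}{c|cccc}
\text{test exponents at the vertex}&\text{none}&3/4&1/3&3/4\text{ and }1/3\\\hline
e&-1&-3/2&-2/3&-7/6
\end{array}
\]
The exponents of the two vertices add up to $-5/2$ for $S''S'$, and to $-13/6$ for the other two products. Both values are below $-2$, so the sum over $p$ converges. Lemma~\ref{L:pair} thus bounds all terms with $r\le1$ as claimed in (i) and (ii).

\step{Double contractions.} These do not occur in $S'''[S',\cdot,\cdot]$. In $(S'')^2$ they give the mean $\int(S'')^2d\mu$, which is the Fourier multiplier $\delta(k)$ of \eqref{delta}. To see this, insert $V''z=\lambda\wick{(|\phi|^2z+2\phi(\phi\cdot z))}$. The index sums give $\lambda^2(2N+8+4(N+1))/N^2$, and the two covariances give $(4\om_{k_1}\om_{k_2})^{-1}$.

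The first-chaos part of a polynomial is the mean of its derivative, applied to $\phi$. The double contractions in $S''S'$ therefore give $\delta(k)\hat\phi(k)$. Those in $S''_>S'$ give $(\delta(k)-\delta_K(k))\hat\phi(k)$, where $\delta_K(k)\le C_K/N$ is \eqref{delta} with $K$ in place of $\Lambda$. We claim that, uniformly in $k$,
\begin{equation}\label{logk}
|\delta(k)-\delta|\le CN^{-1}\log(2+\om_k).
\end{equation}
Each dyadic shell $\max\{\om_{k_1},\om_{k_2}\}\sim M$ contributes $O(1/N)$ to \eqref{delta}. For $\om_k\le M\le c\Lambda$ the constraint on $k_3$ is void, and the contributions to $\delta(k)$ and $\delta(0)$ differ by $O(\om_k/(MN))$. The number of other shells is $O(\log(2+\om_k))$. This proves \eqref{logk}.

The remaining parts of $W'$ and $W$ are the multiplier $\delta(k)-\delta-\gamma$ and its action on $\phi$. By \eqref{logk} and Lemma~\ref{L:pair}, they obey the bounds required in (i). The second bound in (ii) follows in the same way. Finally, by \eqref{vertex} with $n=2$, the mean of $S''_>\om^{-2\theta}S_>''$ is a multiplier whose value at a fixed $k$ is at most
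\[
\frac CN\sum_{k_3}\om_{k_3}^{-2\theta}\sum_{k_1+k_2=k-k_3}\frac1{\om_{k_1}\om_{k_2}(\om_{k_1}+\om_{k_2})^2}\le\frac CN\sum_{k_3}\om_{k_3}^{-2-2\theta}\le\frac C{N\theta}.
\]
This completes the proof of (ii).
\end{proof}

\section{Propagation Estimates}

\begin{lem}\label{L:prop}
Let $0<s<1/2$.
\begin{enumerate}
\item[(i)] $\|\rho(q)\|_s\le C\|q\|_{(s)}$.
\item[(ii)] $\|B_\sigma q\|_{(s)}\le C\|\sigma\|_s\|q\|_{(s)}$.
\item[(iii)] For $0\le t\le T$,
\[
\sum_{k,k'}\frac{(\om_k+\om_{k'})^{1/4}}{\om_k\om_{k'}}\Big|\int_0^te^{\pm i(\om_k+\om_{k'})t'}\hat\zeta_{t'}(k+k')\,dt'\Big|^2\le C_T\int_0^t\|\zeta_{t'}\|_0^2\,dt' .
\]
\end{enumerate}
The series in (i) and (ii) converge absolutely. The estimates remain true if one of the arguments takes values in a Hilbert space.
\end{lem}

\begin{proof}
(i) Use the Cauchy--Schwarz inequality and
\[
\sum_k\om_k^{-1}\om_{p-k}^{-1}(\om_k+\om_{p-k})^{-2s}\le C\om_p^{-2s},
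\]
which is proved like \eqref{vertex}.

(ii) We have $(\om_k+\om_{k'})^s\le C\om_{k-k''}^s(\om_{k''}+\om_{k'})^s$. After taking absolute values of all entries, it therefore suffices to treat $s=0$. In that case the claim is $\|\om^{-1/2}\sigma\om^{-1/2}\|\le C\|\sigma\|_0$, which follows from $H^{1/2}(\mathbb T^2)\subset L^4(\mathbb T^2)$.

(iii) Fix $p=k+k'$ and put $I(z):=\int_0^te^{\pm izt'}\hat\zeta_{t'}(p)\,dt'$. By the Sobolev inequality and Plancherel's theorem,
\[
\sum_{n\ge1}\sup_{n-1\le z\le n}|I(z)|^2\le C\|I\|^2_{H^1(\mathbb R)}\le C_T\int_0^t|\hat\zeta_{t'}(p)|^2dt' .
\]
Let $f(k):=\om_k+\om_{p-k}$, and let $\Sigma_n$ be the set of lattice points with $n-1\le f(k)\le n$. It suffices to show that
\[
\sum_{k\in\Sigma_n}\frac{f(k)^{1/4}}{\om_k\om_{p-k}}\le C\qquad\text{uniformly in }n\text{ and }p .
\]
Use coordinates $k_\parallel,k_\perp$ along and across $p$. We have $\partial f/\partial(k_\perp^2)\ge1/f$. On the set $\{|f-n|\le C\}\subset\mathbb R^2$ we thus have $|k_\parallel|\le Cn$, and for fixed $k_\parallel$ the variable $k_\perp^2$ lies in an interval of length $Cn$. The area of this set is at most $Cn^{3/2}$. As $f$ is Lipschitz, it follows that $\#\Sigma_n\le Cn^{3/2}$. Finally,
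\[
\frac1{\om_k\om_{p-k}}=\frac1{f(k)}\Big(\frac1{\om_k}+\frac1{\om_{p-k}}\Big),\qquad\sum_{k\in\Sigma_n}\Big(\frac1{\om_k}+\frac1{\om_{p-k}}\Big)\le C(\#\Sigma_n)^{1/2}.
\]
The sum in question is therefore at most $Cn^{1/4-1+3/4}=C$.

The vector-valued versions follow by expansion in an orthonormal basis.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{AF} Z. Ammari, M. Falconi, Bohr's correspondence principle in quantum field theory and classical renormalization scheme: the Nelson model. arXiv:1602.03212.

\bibitem{AN} Z. Ammari, F. Nier, Mean field limit for bosons and infinite dimensional phase-space analysis. \emph{Ann. Henri Poincar\'e} 9 (2008).

\bibitem{AZ} Z. Ammari, M. Zerzeri, On the classical limit of self-interacting quantum field Hamiltonians with cutoffs. arXiv:1210.5441.

\bibitem{BG} N. Barashkov, M. Gubinelli, A variational method for $\Phi^4_3$. \emph{Duke Math. J.} 169 (2020); arXiv:1805.10814.

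\bibitem{BGu} N. Barashkov, T. S. Gunaratnam, The Markov property for $\varphi^4_3$ on the cylinder. arXiv:2506.21466.

\bibitem{BD} M. Bou\'e, P. Dupuis, A variational representation for certain functionals of Brownian motion. \emph{Ann. Probab.} 26 (1998).

\bibitem{CHK1} F. Cooper, S. Habib, Y. Kluger, E. Mottola, J. P. Paz, P. R. Anderson, Nonequilibrium quantum fields in the large-$N$ expansion. \emph{Phys. Rev. D} 50 (1994), 2848.

\bibitem{CHK2} F. Cooper, S. Habib, Y. Kluger, E. Mottola, Nonequilibrium dynamics of symmetry breaking in $\lambda\Phi^4$ theory. \emph{Phys. Rev. D} 55 (1997), 6471.

\bibitem{DFPP} D.-A. Deckert, J. Fr\"ohlich, P. Pickl, A. Pizzo, Effective dynamics of a tracer particle interacting with an ideal Bose gas. \emph{Commun. Math. Phys.} 328 (2014).

\bibitem{DS} M. G. Delgadino, S. A. Smith, Mass generation for the two dimensional $O(N)$ linear sigma model in the large $N$ limit. arXiv:2601.19630.

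\bibitem{FLLM} M. Falconi, J. Lampart, N. Leopold, D. Mitrouskas, Renormalized Bogoliubov theory for the Nelson model. arXiv:2305.06722.

\bibitem{G} J. Glimm, Boson fields with the $\wick{\Phi^4}$ interaction in three dimensions. \emph{Commun. Math. Phys.} 10 (1968).

\bibitem{GJ} J. Glimm, A. Jaffe, Positivity of the $\phi^4_3$ Hamiltonian. \emph{Fortschr. Phys.} 21 (1973).

\bibitem{H} K. Hepp, The classical limit for quantum mechanical correlation functions. \emph{Commun. Math. Phys.} 35 (1974).

\bibitem{K} A. Kupiainen, $1/n$ expansion for a quantum field model. \emph{Commun. Math. Phys.} 74 (1980).

\bibitem{LLO} R. Liu, S. Liu, T. Oh, Hyperbolic $O(N)$ linear sigma model and its mean-field limit. arXiv:2511.21950.

\bibitem{SSZZ} H. Shen, S. A. Smith, R. Zhu, X. Zhu, Large $N$ limit of the $O(N)$ linear sigma model via stochastic quantization. \emph{Ann. Probab.} 50 (2022).

\bibitem{SZZ} H. Shen, R. Zhu, X. Zhu, Large $N$ limit of the $O(N)$ linear sigma model in 3D. \emph{Commun. Math. Phys.} 394 (2022); arXiv:2102.02628.

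\bibitem{SC} S. Sotiriadis, J. Cardy, Quantum quench in interacting field theory: a self-consistent approximation. \emph{Phys. Rev. B} 81 (2010), 134305.

\bibitem{U} A. S. \"Ust\"unel, Variational calculation of Laplace transforms via entropy on Wiener space and applications. \emph{J. Funct. Anal.} 267 (2014).

\bibitem{Y} L. G. Yaffe, Large $N$ limits as classical mechanics. \emph{Rev. Mod. Phys.} 54 (1982), 407.

\end{thebibliography}
\end{document}
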